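# The fundamental group of a singular curve from one polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** The étale fundamental group of a connected curve over an algebraically closed field is the free product of the fundamental groups of its normalized components and a free profinite group. We give a short proof of this isomorphism that uses no descent theory, module patching, seminormalization or lifting to characteristic zero. The key observation is that, near the singular points, a cover of the normalization can be defined by one monic polynomial whose coefficients are functions on the singular curve.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. A *curve* is a reduced quasi-projective $k$-scheme of pure dimension one, a *point* is a closed point, and a *cover* is a finite étale morphism. Free products are taken in the category of profinite groups, and $\widehat F_\delta$ is the free profinite group of rank $\delta$.

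**Theorem.** *Let $X$ be a connected curve with normalization $\nu\colon Y\to X$, and let $C_1,\dots,C_n$ be the connected components of $Y$. Put*
$$\delta=1-n+\sum_{x\in X}\bigl(|\nu^{-1}(x)|-1\bigr).$$
*Then there is an isomorphism*
$$\pi_1(C_1)*\cdots*\pi_1(C_n)*\widehat F_\delta\ \xrightarrow{\ \sim\ }\ \pi_1(X)$$
*whose restriction to each $\pi_1(C_i)$ is induced by $\nu$, up to a change of base point.*

For projective $X$ this is the main theorem of Das [D, Theorems 1.1 and 3.3]. His statement adds that $\pi_1(X)$ is then topologically generated by $\sum r_i+\delta$ elements, where $r_i\le 2g(C_i)$ is the minimal number of generators of $\pi_1(C_i)$. This follows at once from the isomorphism and Grothendieck's bound on $r_i$ for smooth projective curves [SGA1, X, 2.6]. The proof of the isomorphism does not use that bound.

### Previous proofs

Das reduces to seminormal curves and lifts them to characteristic zero. He then combines the Riemann existence theorem and specialization with an inductive construction of Galois covers.

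The shortest earlier route I know is older and goes through descent. Grothendieck proved that covers descend effectively along finite surjective morphisms of noetherian schemes [SGA1, IX, 4.7]. From this he derived presentations of fundamental groups [SGA1, IX, §5, especially 5.4]. Stix [St] developed the method into a general van Kampen theorem. Descent also gives the pro-étale version of the formula, proved by Lavanda for normal crossing curves [L, 1.17] and more generally by van den Hove [vdH, Theorem 1.3] and Yu and Zhang [YZ]. Schmidt [Sch, Theorem 2.4] gives the corresponding decomposition of the étale homotopy type.

The descent proof is short once the descent theorem is granted, but that theorem contains the geometric difficulty. Its proof uses limit arguments and faithfully flat descent to pass to complete local rings. For curves one can use Milnor patching over the conductor square instead ([M, §2], [F, §2.2]). One then patches projective modules and their homomorphisms, recovers the algebra structure, checks étaleness, and removes the nilpotents of the conductor subschemes.

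### What is new

The statement is known, and the contribution is the proof. The descent or patching theorem is replaced by the explicit equation $f=P-Q$ of Section 2, obtained from the Chinese remainder theorem and a Vandermonde determinant. This equation treats all singular points at once, whatever their type. Flatness holds because $f$ is monic, and étaleness is read off from its roots. Only the existence of covers is needed, so no morphisms are descended and no cocycle conditions appear.

The individual ingredients are classical. The use of the conductor goes back to Rosenlicht (see [Se, Chapter IV]), and choosing a primitive element by congruences is a familiar device in number theory. The spanning tree and the connectedness argument in Section 3 are standard in van Kampen theory (compare [St] and [SGA1, IX, §3]). I know of no earlier source that proves the Theorem through such an equation.

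### What is assumed

Besides elementary commutative algebra, the proof uses two basic facts.

1. The normalization of a curve is finite and surjective. It is an isomorphism exactly over the smooth locus.
2. For a connected curve $C$ and a point $c$, the group $\pi_1(C,c)$ is the automorphism group of the fibre functor $W\mapsto W_c$. This functor is an equivalence from covers of $C$ to finite continuous $\pi_1(C,c)$-sets. The fibre functors at any two points are isomorphic [SGA1, V].

Let $S$ be the finite set of singular points of $X$, and let $T=\nu^{-1}(S)$. We identify $Y\setminus T$ with $X\setminus S$. If $S$ is empty the Theorem is trivial, so we assume that it is not.

## 2. The equation

The following lemma says that if we label the sheets of a cover of $Y$ above each point of $T$, then sheets with equal labels can be joined to form a cover of $X$.

**Lemma.** *Let $W\to Y$ be a cover, let $M$ be a nonempty finite set, and let $\lambda_y\colon W_y\to M$ be a bijection for each $y\in T$. Then there is a cover $Z\to X$, with identifications $\nu^*Z=W$ and $Z_x=M$ for $x\in S$, such that the projection $W_y\to Z_{\nu(y)}$ is $\lambda_y$ for every $y\in T$.*

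*Proof.* Since $k$ is infinite, we may assume that $M\subset k$. Put
$$d=|M|,\qquad P(u)=\prod_{m\in M}(u-m)\in k[u].$$
Choose an affine open set $V=\operatorname{Spec}A$ of $X$ containing $S$. Let $\operatorname{Spec}B$ and $\operatorname{Spec}E$ be its preimages in $Y$ and $W$. The conductor $\mathfrak c=\{a\in A: aB\subset A\}$ is an ideal of both $A$ and $B$. Its zero set in $V$ is the support of $B/A$, which is $S$.

The ring $E/\mathfrak cE$ is Artinian, so it is the product of its local rings. There is one factor for each point $w\in W_y$ with $y\in T$. Choose $t\in E$ whose image in the factor at $w$ is the constant $\lambda_y(w)$. Then
$$P(t)\in\mathfrak cE. \tag{1}$$

The elements $1,t,\dots,t^{d-1}$ define a map $B^d\to E$ of finite locally free $B$-modules. On the fibre at any $y\in T$ its matrix is the invertible Vandermonde matrix of $M$. Hence the closed set where the map is not an isomorphism misses $T$. The image of this set in $V$ is closed and misses $S$. After replacing $V$ by a smaller affine neighbourhood of $S$, we may therefore assume that $1,t,\dots,t^{d-1}$ is a $B$-basis of $E$.

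Expanding (1) in this basis gives $P(t)=Q(t)$, where $Q$ has degree less than $d$ and coefficients in $\mathfrak c\subset A$. Thus
$$f=P-Q$$
is a monic polynomial of degree $d$ **with coefficients in $A$**. The map $B[u]/(f)\to E$ given by $u\mapsto t$ sends a basis to a basis, so it is an isomorphism.

Put $Z_V=\operatorname{Spec}A[u]/(f)$. It is finite and free over $V$, and its pullback along $\nu$ is $\operatorname{Spec}E$. Over $V\setminus S$ it therefore coincides with $W$, and is étale. Its fibre at $x\in S$ is the reduced scheme $\operatorname{Spec}k[u]/(P)=M$, so it is étale there too.

Glue $Z_V$ to $W|_{X\setminus S}$ along their common open part over $V\setminus S$. This gives a cover $Z\to X$ with $\nu^*Z=W$. For $y\in T$, a point $w\in W_y$ projects to the point of $Z_{\nu(y)}$ with coordinate $u=t(w)=\lambda_y(w)$. ∎

**Example.** Suppose $\operatorname{char}k\ne2$. The nodal cubic $b^2=a^2(a+1)$ is normalized by $a=s^2-1$, $b=s(s^2-1)$, and $T=\{s=\pm1\}$. Take the trivial double cover of the $s$-line, and label its sheets by $M=\{1,-1\}$ in opposite ways at the two points of $T$. We can choose $t=(s,-s)$. Then $P=u^2-1$ and $Q=a$. Near the node, the resulting connected double cover is $u^2=1+a$.

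## 3. Proof of the Theorem

**The homomorphism.** Form a graph whose vertices are $C_1,\dots,C_n$ and the points of $S$. Each $y\in T\cap C_i$ is an edge joining $C_i$ to $\nu(y)$. The graph is connected, because $X$ is connected and its irreducible components meet only in $S$. Choose a spanning tree. The set $D$ of edges outside the tree has
$$|T|-(n+|S|-1)=\delta$$
elements. Choose base points $x_0\in S$ and $c_i\in C_i$, and put
$$\Pi=\pi_1(C_1,c_1)*\cdots*\pi_1(C_n,c_n)*\widehat F_\delta,$$
with the free generators indexed by $D$. For each $y\in T\cap C_i$, choose an isomorphism of fibre functors $\gamma_y\colon W_{c_i}\to W_y$ on covers $W$ of $C_i$.

Let $Z$ be a cover of $X$, put $W=\nu^*Z$, and let $q\colon W\to Z$ be the projection. Attach the set $W_{c_i}$ to the vertex $C_i$ and the set $Z_x$ to the vertex $x$. Attach to the edge $y\in T\cap C_i$ the bijection
$$e_y=q\circ\gamma_y\colon\ W_{c_i}\longrightarrow Z_{\nu(y)}.$$
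Use the edges of the tree to identify all these sets with $Z_{x_0}$. Then each $\pi_1(C_i,c_i)$ acts continuously on $Z_{x_0}$. Each $e_y$ becomes a permutation of $Z_{x_0}$, which is the identity if $y\notin D$.

These actions and permutations are natural in $Z$, so they are automorphisms of the fibre functor at $x_0$. They define a continuous homomorphism
$$\varphi\colon\Pi\longrightarrow\pi_1(X,x_0)$$
that sends the generator indexed by $y\in D$ to $e_y$. On $\pi_1(C_i,c_i)$ it is the map induced by $\nu$, followed by a change of base point.

**Surjectivity.** Let $Z$ be a connected cover, and suppose that $Z_{x_0}=M'\sqcup M''$ with both parts stable under $\Pi$. Stability under the groups $\pi_1(C_i,c_i)$ gives a decomposition of covers $W=W'\sqcup W''$, with fibres $M'$ and $M''$ at every $c_i$.

Since $q$ is finite and surjective, the sets $q(W')$ and $q(W'')$ are closed and their union is $Z$. They are disjoint over $X\setminus S$, where $q$ is an isomorphism. They are also disjoint over each $x\in S$, since for every $y$ above $x$ we have
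$$q(W'_y)=e_y(M')=M',\qquad q(W''_y)=e_y(M'')=M''.$$
As $Z$ is connected, $M'$ or $M''$ is empty.

Thus $\Pi$ acts transitively on the fibre of every connected cover, and in particular on every finite quotient of $\pi_1(X,x_0)$. The image of $\varphi$ is therefore dense. It is also compact, so $\varphi$ is surjective.

**Injectivity.** Let $M$ be a finite continuous quotient of $\Pi$, on which $\Pi$ acts by left translation. Let $W\to Y$ be the cover with $W_{c_i}=M$ as a $\pi_1(C_i,c_i)$-set for every $i$. For $y\in D$, let $\sigma_y$ be the permutation of $M$ given by the corresponding generator. For $y\in T\setminus D$, let $\sigma_y$ be the identity.

Apply the Lemma with $\lambda_y=\sigma_y\circ\gamma_y^{-1}$. The resulting cover $Z$ has $e_y=\sigma_y$ for all $y\in T$. The identifications along the tree are then the identity of $M$, so the action of $\Pi$ on $Z_{x_0}=M$ through $\varphi$ is the given action. Hence $\ker\varphi$ has trivial image in $M$. This holds for every $M$, so $\ker\varphi=1$. ∎

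## 4. Affine curves and tame covers

The proof did not use projectivity or finite generation. It therefore also reduces the other two principal results of [D] to the smooth case.

For a finite group $G$, let $p(G)$ be the subgroup generated by its Sylow $p$-subgroups if $\operatorname{char}k=p>0$. In characteristic zero put $p(G)=1$. We use the following known result.

> Let $C$ be a smooth connected projective curve of genus $g$ with $r\ge1$ points removed. A finite group $H$ is a continuous quotient of $\pi_1(C)$ if and only if $H/p(H)$ can be generated by $2g+r-1$ elements.

This is classical in characteristic zero. In characteristic $p$ it is Abhyankar's conjecture: necessity is due to Grothendieck [SGA1, XIII, 2.12], and sufficiency to Raynaud [R] and Harbater [H].

**Corollary 1** ([D, Theorem 1.2]). *Let $U$ be an integral affine curve whose normalization $\nu\colon C\to U$ has genus $g$ and $r$ points at infinity. Put $\delta=\sum_{x\in U}(|\nu^{-1}(x)|-1)$. A finite group $G$ is a continuous quotient of $\pi_1(U)$ if and only if $G/p(G)$ can be generated by $2g+r-1+\delta$ elements.*

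*Proof.* Put $m=2g+r-1$. By the Theorem and the smooth case, $G$ is a quotient of $\pi_1(U)$ exactly when it is generated by $\delta$ elements together with a subgroup $H$ such that $H/p(H)$ can be generated by $m$ elements.

If this holds, the image of $H$ in $G/p(G)$ is a quotient of $H/p(H)$. So $m+\delta$ elements generate $G/p(G)$.

Conversely, let $a_1,\dots,a_{m+\delta}$ generate $G/p(G)$, and let $H\subset G$ be the preimage of $\langle a_1,\dots,a_m\rangle$. Then $p(H)=p(G)$, so $m$ elements generate $H/p(H)$. The group $G$ is generated by $H$ and lifts of the remaining $\delta$ elements. ∎

**Corollary 2** (the isomorphism of [D, Theorem 4.4], for arbitrary singularities). *Let $U$ be the complement of finitely many smooth points in a connected projective curve $X$. Let $C_1,\dots,C_n$ be the components of the normalization of $U$, and let $\delta$ be as in the Theorem. The group classifying covers of $U$ that are tamely ramified along $X\setminus U$ is*
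$$\pi_1^t(U\subset X)\cong\pi_1^t(C_1)*\cdots*\pi_1^t(C_n)*\widehat F_\delta .$$

*Proof.* Removing smooth points does not disconnect $X$, so the Theorem applies to $U$. The normalization of $X$ is an isomorphism near $X\setminus U$. Hence a cover of $U$ is tame exactly when its pullback to each $C_i$ is tame. The tame covers therefore correspond to the finite $\Pi$-sets on which each $\pi_1(C_i)$ acts through $\pi_1^t(C_i)$. These are precisely the finite continuous sets for the displayed free product, so the two quotients of $\Pi$ coincide. ∎

## References

[D] S. Das, *Galois covers of singular curves in positive characteristics*, arXiv:2203.11870.

[F] D. Ferrand, *Conducteur, descente et pincement*, Bull. Soc. Math. France 131 (2003), 553–585.

[H] D. Harbater, *Abhyankar's conjecture on Galois groups over curves*, Invent. Math. 117 (1994), 1–25.

[L] E. Lavanda, *Specialization map between stratified bundles and pro-étale fundamental group*, arXiv:1610.02782.

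[M] J. Milnor, *Introduction to Algebraic K-Theory*, Annals of Mathematics Studies 72, Princeton University Press, 1971.

[R] M. Raynaud, *Revêtements de la droite affine en caractéristique $p>0$ et conjecture d'Abhyankar*, Invent. Math. 116 (1994), 425–462.

[Sch] J. Schmidt, *Sections, homotopy rational points and reductions of curves*, arXiv:1507.03831.

[Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Graduate Texts in Mathematics 117, Springer, 1988.

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Mathematics 224, Springer, 1971.

[St] J. Stix, *A general Seifert–Van Kampen theorem for algebraic fundamental groups*, Publ. RIMS 42 (2006), 763–786.

[vdH] T. van den Hove, *Quasi-isogeny groups of supersingular abelian surfaces via pro-étale fundamental groups*, arXiv:2203.09542.

[YZ] J.-K. Yu and L. Zhang, *The pro-étale fundamental group of singular schemes*, with an appendix by M. Lara, arXiv:2605.20598.
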